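\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\MM{{\mathcal M}}

\title{Bezout Matrices and Spurious Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle Cardinal's conjecture of 1993, which says that the multiplication
matrices of a square polynomial system with finitely many roots are obtained by
reducing its Bezout matrices. It is true in one and two variables. It is false
in three or more, over every field, whatever choices are made during the
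reduction. We also show how to recover the quotient algebra from an incorrect
output.
\end{abstract}

\section{Introduction}
Let $f_1,\ldots,f_n$ be polynomials in $x_1,\ldots,x_n$ over a field $\KK$, and
suppose that
$$A=\KK[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$$
has finite dimension. Once the matrices of multiplication by $x_1,\ldots,x_n$
in $A$ are known, the roots of the system are found as their joint eigenvalues.

For $n=1$, Barnett's formula gives the multiplication matrix as $B_1B_0^{-1}$,
where $B_0$ and $B_1$ are the Bezout matrices of the pairs $(1,f_1)$ and
$(x_1,f_1)$. For any $n$, the construction of Cayley and Dixon \cite{Dix,KSY}
provides matrices $B_0,\ldots,B_n$ attached to $1,x_1,\ldots,x_n$, but now
$B_0$ may be singular.

In his thesis \cite{Car93}, Cardinal proposed a way around this difficulty. If
$B_0w=0$, then each $B_iw$ is a polynomial which vanishes in $A$, and it can be
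used to remove a row from all the matrices. He conjectured that when this has
been repeated until $B_0$ is invertible, the $B_iB_0^{-1}$ are the
multiplication matrices of $A$. The method uses nothing but linear algebra on
the $n+1$ initial matrices; see \cite{CM} for its relation with residues.

Mourrain \cite{Mou} proved the corresponding statement for a modified
algorithm, which has a saturation step where relations are also multiplied by
the variables. His theorem does not cover the original process. The latter is
the basis of the solver described in \cite{Car16,Car18}, and its correctness
for all zero-dimensional systems is stated as a proposition, without proof, in
\cite[\S2.2]{Car18}.

We show that the original conjecture holds exactly when $n\leq2$. A
counterexample in three variables is
\begin{equation}\label{intro}
\begin{aligned}
f_1&=1+x_1x_2x_3\,(x_1^2+x_3^2),\\
f_2&=(x_2^2-x_1x_3)(x_1^2+x_3^2),\\
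f_3&=1+x_1x_2^2x_3\,(x_1^2+x_3^2).
\end{aligned}
\end{equation}
Its roots are the points $(\xi,1,\xi^{-1})$ with $\xi^4+\xi^2+1=0$. The
reduction always returns, in addition, the points $(\xi,1,\xi^{-1})$ with
$\xi^4+1=0$, where $f_1$ takes the value $1$. This remains so if one also uses
the relations coming from the left kernel of $B_0$.

The proof exhibits a block which splits off from all the Bezout matrices at
once, and on which $B_0$ is invertible. No step of the reduction can alter such
a block. The positive result comes from a Koszul complex on $(\PP^1)^n$, which
identifies the Bezout matrices with multiplication maps when there are only
finitely many zeros at infinity.

Section \ref{basic} recalls the reduction and gives a criterion for splitting
off a block. Section \ref{three} contains the counterexamples. In Section
\ref{validity} the conjecture is proven for systems with finitely many zeros in
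$(\PP^1)^n$, and hence for $n\leq2$. The last section explains how to correct
the output in general.

Let us mention that a related problem in two variables, for the operator
determinants of a singular two-parameter eigenvalue problem, is studied in
\cite{MP,KP}.

\section{Bezout Matrices}\label{basic}
This section fixes the definitions, following \cite{CM,Car18}, and proves the
two lemmas on which the counterexamples rest.

Take new variables $y_1,\ldots,y_n$. For $F\in\KK[x]$, set
$$p_i=(y_1,\ldots,y_i,x_{i+1},\ldots,x_n),\qquad
\partial_iF=\frac{F(p_{i-1})-F(p_i)}{x_i-y_i}.$$
The {\it Bezoutian} of $g\in\KK[x]$ with respect to $f=(f_1,\ldots,f_n)$ is
\begin{equation}\label{theta}
\Theta(g)=\det\begin{pmatrix}
g(x)&\partial_1g&\cdots&\partial_ng\\
f_1(x)&\partial_1f_1&\cdots&\partial_nf_1\\
\vdots&\vdots&&\vdots\\
f_n(x)&\partial_1f_n&\cdots&\partial_nf_n
\end{pmatrix}\in\KK[x,y].
\end{equation}
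The first column may be evaluated at any $p_i$ instead of $p_0=x$ without
changing the determinant. Therefore
\begin{equation}\label{cong}
\Theta(g)\equiv g(x)\Theta(1)\bmod (f(x)),\qquad
\Theta(g)\equiv g(y)\Theta(1)\bmod (f(y)).
\end{equation}
Write $\Theta_0=\Theta(1)$ and $\Theta_i=\Theta(x_i)$.

By a {\it pencil} we mean a family of linear maps $B_0,\ldots,B_n:W\to V$
between spaces of finite dimension. Choose finite-dimensional spaces
$V\subset\KK[x]$ and $V'\subset\KK[y]$ such that all the $\Theta_i$ lie in
$V\otimes V'$, and let $W$ be the dual of $V'$. Then $\Theta_i$ defines a map
$B_i:W\to V$, and these maps form the {\it Bezout pencil} of $f$. Enlarging $V$
or $V'$ only adds zero rows or columns.

Consider the following operations on a pencil.
\begin{itemize}
\item[(R)] Choose $w\in\ker B_0$ and an index $i$, and replace $V$ by
$V/\langle B_iw\rangle$.
\item[(C)] Choose $\varphi\in V^*$ with $\varphi B_0=0$ and an index $i$, and
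replace $W$ by $\ker(\varphi B_i)$.
\item[(D)] Delete zero columns or rows: divide $W$ by a subspace killed by all
the $B_i$, or replace $V$ by a subspace containing all their images.
\end{itemize}
If $B_0$ is not bijective, one of them lowers $\dim V+\dim W$. A {\it
reduction} is any sequence of these operations which ends with $B_0$ bijective.
Its {\it output} is the family of endomorphisms $X_i=B_iB_0^{-1}$ of the final
space $V$.

Cardinal's conjecture asserts that, if $\dim A<\infty$, the output is
simultaneously similar to the multiplication maps of $A$. The process described
in \cite[\S2.2.2]{Car18} uses only (R) and (D), and our positive results
concern that process. In the negative results we allow (C) as well, which makes
them stronger.

\begin{example}
For $f=(x_1x_2-1,\ x_2-1)$ one finds
$$\Theta_0=\Theta_2=x_2,\qquad \Theta_1=1+y_1(x_2-1).$$
The column indexed by $y_1$ is zero in $B_0$, and in $B_1$ it gives the
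relation $x_2-1$. After (R) and (D), all three matrices are equal to $(1)$. The
output is the root $(1,1)$.
\end{example}

Let $R=\KK[x]/J$ be an algebra of finite dimension, and let $P_i\in R$ be the
class of $x_i$. Denote by $\MM(R)$ the pencil $R\to R$ of multiplication by
$1,P_1,\ldots,P_n$. An element of $R\otimes R$ is {\it nondegenerate} if the
map $R^*\to R$ which it defines is bijective. A linear map $\KK[y]\to R$ will
be applied to elements of $\KK[x,y]$ by treating $x$ as a constant, and
similarly with $x$ and $y$ exchanged.

\begin{definition}
The system $f$ {\it carries} $R$ if there are $\KK$-linear maps
$\lambda:\KK[y]\to R$ and $\mu:\KK[x]\to R$ such that
\begin{equation}\label{eigen}
\lambda(\Theta_i)=P_i\,\lambda(\Theta_0),\qquad
\mu(\Theta_i)=P_i\,\mu(\Theta_0)\qquad(1\leq i\leq n),
\end{equation}
and $(\mu\otimes\lambda)(\Theta_0)$ is nondegenerate.
\end{definition}

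We shall use the duality theorem of Scheja and Storch \cite{SS} (see also
\cite{BCRS}): {\it if $\dim A<\infty$, the class of $\Theta_0$ in $A\otimes A$
is nondegenerate.} Together with (\ref{cong}), it shows that $f$ carries $A$,
with the two quotient maps as $\lambda$ and $\mu$.

\begin{lemma}\label{split}
If $f$ carries $R$, then $\MM(R)$ is a direct summand of the Bezout pencil of
$f$, and of every pencil obtained from it by {\rm (R)}, {\rm (C)} and {\rm
(D)}.
\end{lemma}
\begin{proof}
Define $L:R^*\to W$ by $L(\ell)=(\ell\circ\lambda)|_{V'}$, and restrict $\mu$
to $V$. The hypotheses say that
$$B_iL(\ell)=B_0L(P_i\ell),\qquad \mu B_i=P_i\,\mu B_0,$$
and that $\mu B_0L:R^*\to R$ is bijective. The last fact gives
$$W=\operatorname{im}L\oplus\ker(\mu B_0),\qquad
V=\operatorname{im}(B_0L)\oplus\ker\mu,$$
and the first two show that every $B_i$ respects these decompositions. The maps
$\mu B_0$ and $\mu$ identify the first summand with $\MM(R)$.

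Now take any pencil $\MM(R)\oplus\mathcal Q$. Since $B_0$ is bijective on
$\MM(R)$, the vectors $w$ and $B_iw$ in (R) belong to $\mathcal Q$, and the
forms $\varphi$ and $\varphi B_i$ in (C) vanish on $\MM(R)$. For the same
reason (D) changes only $\mathcal Q$.
\end{proof}

\begin{lemma}\label{product}
If $f$ carries $R=\KK[x]/J$ and $R'=\KK[x]/J'$, and $J+J'=(1)$, then it carries
$R\times R'=\KK[x]/(J\cap J')$.
\end{lemma}
\begin{proof}
The maps $(\lambda,\lambda')$ and $(\mu,\mu')$ satisfy (\ref{eigen}), so it is
enough to see that the two mixed components of the image of $\Theta_0$ vanish.
Let $\omega=(\mu\otimes\lambda')(\Theta_0)$. Then
$$(P_i\otimes1)\,\omega=(\mu\otimes\lambda')(\Theta_i)=(1\otimes P_i')\,\omega,$$
and hence $(g(P)\otimes1)\omega=(1\otimes g(P'))\omega$ for every polynomial
$g$. Taking $g\in J$ with $g\equiv1\bmod J'$ gives $\omega=0$. The other
component is treated in the same way.
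\end{proof}

\section{The Case of Three or More Variables}\label{three}
\subsection{Notation}
Fix $c\in\KK$. Set $h=x_1^2+x_3^2$ and $q=x_1x_3h$, and consider
\begin{equation}\label{system}
f_1=1+x_2q,\qquad f_2=x_2^2h-q,\qquad f_3=c+x_2^2q.
\end{equation}
For $c=1$ this is (\ref{intro}). We have $x_2f_1-f_3=x_2-c$ and
$f_2=h(x_2^2-x_1x_3)$, and $h$ is invertible modulo $f_1$. It follows that
$$A=\KK[x]/(x_2-c,\ x_1x_3-c^2,\ c^3h+1).$$
Its dimension is $4$ if $c\neq0$, and $A=0$ if $c=0$. The spurious roots will
be given by
$$R=\KK[x]/(x_2-c,\ x_1x_3-c^2,\ h).$$
Let $\xi$ and $\zeta$ be the classes of $x_1$ and $x_3$ in $R$, so that
$$\xi\zeta=c^2,\qquad \xi^2+\zeta^2=0.$$
As $x_1x_3$ and $h$ are coprime quadratic forms, $R$ has dimension $4$, with
basis $1,\xi,\zeta,\xi^2$. Note that $f_1=1$ in $R$.

To shorten the formulas, write $x=(a,t,b)$ and $y=(\alpha,\tau,\beta)$. Let
$h_0,q_0$ be the values of $h,q$ at $(x_1,x_3)=(\alpha,b)$, and let
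$h_i=\partial_ih$, $q_i=\partial_iq$ for $i=1,3$. Explicitly,
$$\begin{array}{lll}
h_0=\alpha^2+b^2,&h_1=a+\alpha,&h_3=b+\beta,\\[2pt]
q_0=\alpha bh_0,&q_1=b(h_0+a\alpha+a^2),&q_3=\alpha(h_0+b\beta+\beta^2).
\end{array}$$
Finally, set
$$D_1=h_0q_1-q_0h_1=b(a^2+b^2)h_0,\qquad
D_3=h_0q_3-q_0h_3=\alpha(\alpha^2+\beta^2)h_0.$$

\subsection{Computing the Bezoutians}
Let $g=u_0+u_1x_1+u_2x_2+u_3x_3$. In (\ref{theta}), evaluate the first column
at $p_1$, and subtract from it $t$ times the column of $\partial_2$. The matrix
becomes
$$\begin{pmatrix}
u_0+u_1\alpha+u_3b&u_1&u_2&u_3\\
1&tq_1&q_0&\tau q_3\\
-t\tau h_0-q_0&t^2h_1-q_1&(t+\tau)h_0&\tau^2h_3-q_3\\
c-t\tau q_0&t^2q_1&(t+\tau)q_0&\tau^2q_3
\end{pmatrix}.$$
The cofactors of its first row, arranged by powers of $t$, are
\begin{align*}
C_0={}&t\,\tau^3q_1D_3-t^3\,\tau q_3D_1,\\
C_1={}&(c-\tau)(\tau^2D_3+q_0q_3)
+t\,\big(c\tau h_0q_3-q_0q_3-\tau^2D_3-\tau^3q_0D_3\big),\\
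C_2={}&(c\tau-\tau^2)q_1q_3+t\,c\,(\tau^2h_3q_1-q_1q_3)\\
&+t^2\big(\tau^3q_1D_3+q_1q_3-\tau^2h_3q_1+(\tau^2-c\tau)h_1q_3\big)
-t^3\,\tau^2q_3D_1,\\
C_3={}&(\tau-c)(q_0q_1+t^2D_1)+t\,(q_0q_1-c\tau h_0q_1)+t^3(1+\tau q_0)D_1.
\end{align*}
These expansions use only $D_i=h_0q_i-q_0h_i$, so they hold with the $h_i$ and
$q_i$ regarded as indeterminates. We get
\begin{equation}\label{thetas}
\Theta_0=C_0,\qquad\Theta_1=\alpha C_0+C_1,\qquad\Theta_2=C_2,\qquad
\Theta_3=bC_0+C_3.
\end{equation}

Let $\iota$ be the involution $a\leftrightarrow\beta$, $t\leftrightarrow\tau$,
$b\leftrightarrow\alpha$. It fixes $h_0$ and $q_0$, and exchanges the indices
$1$ and $3$ in $h_i$, $q_i$ and $D_i$. Thus it exchanges the second and fourth
entries in each of the last three rows above, and fixes their other entries.
Hence
\begin{equation}\label{mirror}
\iota\Theta_0=-\Theta_0,\quad\iota\Theta_1=-\Theta_3,\quad
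\iota\Theta_2=-\Theta_2,\quad\iota\Theta_3=-\Theta_1.
\end{equation}

\subsection{The Spurious Block}
Define four linear maps $\KK[\alpha,\beta]\to R$ by
$$\begin{array}{ll}
\varepsilon(\alpha^i\beta^j)=\xi^i\zeta^j,&
\sigma(\alpha^i\beta^j)=\xi^{i-3}\zeta^{j-1}\quad(i\geq3,\ j\geq1),\\[2pt]
\rho(\alpha^i\beta^2)=\xi^i,&\pi(\alpha^4\beta^2)=1,
\end{array}$$
each of them being zero on the monomials not listed. Define
$\lambda:\KK[y]\to R$ by $\lambda(\tau^kF)=\lambda_k(F)$ for
$F\in\KK[\alpha,\beta]$, where
$$\lambda_0=\varepsilon+c\pi,\qquad\lambda_1=c\varepsilon+\sigma,\qquad
\lambda_2=c\lambda_1,\qquad\lambda_3=-\rho,$$
and $\lambda_k=0$ for $k>3$. In $R[a,b]$, set
$$\begin{array}{ll}
H=\xi^2+b^2,&Q=b(H+a\xi+a^2),\\[2pt]
E=b(a^2+b^2),&S=(b+\zeta)(1+c\xi bH).
\end{array}$$
The relations in $R$ give
\begin{equation}\label{key}
H=(b+\zeta)(b-\zeta),\qquad \xi H=(b+\zeta)(\xi b-c^2).
\end{equation}

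\begin{lemma}\label{lambda}
Let $v=-t\,\xi HQ-t^3ES$. Then
$$\lambda(\Theta_0)=v,\qquad\lambda(\Theta_1)=\xi v,\qquad
\lambda(\Theta_2)=cv,\qquad\lambda(\Theta_3)=\zeta v.$$
\end{lemma}
\begin{proof}
We have $\varepsilon(h_0)=H$, $\varepsilon(q_0)=\xi bH$, $\varepsilon(q_1)=Q$,
$\varepsilon(q_3)=\xi b(b+\zeta)$ and $\varepsilon(D_3)=0$. If
$F\in\KK[a,b,\alpha]$, then
\begin{equation}\label{free}
\lambda_0(F)=\varepsilon(F),\qquad\lambda_1(F)=c\,\varepsilon(F),\qquad
\lambda_3(FD_3)=-\xi H\,\varepsilon(F).
\end{equation}
The terms of $q_3$ containing $\beta$ are $\alpha(b\beta+\beta^2)$, and $q_1$
has degree $2$ in $\alpha$. Therefore
$$\begin{array}{lll}
\sigma(h_0q_3)=b+\zeta,&\sigma(\alpha h_0q_3)=\xi(b+\zeta),&\sigma(D_3)=\zeta,\\[2pt]
\sigma(h_3q_1)=0,&\pi(q_0q_3)=b,&\pi(q_1q_3)=0.
\end{array}$$
This gives the remaining values that we need:
\begin{equation}\label{table}
\begin{array}{ll}
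\lambda_1(h_0q_3)=S,&\lambda_1(\alpha h_0q_3)=\xi S,\\[2pt]
\lambda_1(D_3)=\zeta,&\lambda_1(h_3q_1)=c(b+\zeta)Q,\\[2pt]
\lambda_0(q_0q_3)=\xi^2b^2H(b+\zeta)+cb,\quad&
\lambda_0(q_1q_3)=\xi b(b+\zeta)Q.
\end{array}
\end{equation}
Since $D_1=Eh_0$, it follows that $\lambda(C_0)=v$ and
$\lambda(\alpha C_0)=\xi v$. By (\ref{thetas}), it remains to prove
$$\lambda(C_1)=0,\qquad\lambda(C_2)=cv,\qquad\lambda(C_3)=(\zeta-b)v.$$
We compare coefficients of powers of $t$, using (\ref{key}), (\ref{free}) and
(\ref{table}).

For $\lambda(C_1)$, note that $\lambda_1(q_0q_3)=\xi bS$. The coefficients are
\begin{align*}
t^0:\quad&c^2\zeta+c\xi^2b^2H(b+\zeta)+c^2b+\xi H-\xi bS\\
&\qquad=\xi H-(b+\zeta)(\xi b-c^2)=0,\\
t^1:\quad&cS-\xi^2b^2H(b+\zeta)-cb-c\zeta+\xi^2bH^2\\
&\qquad=\xi bH\big(\xi H-(b+\zeta)(\xi b-c^2)\big)=0.
\end{align*}

In $\lambda(C_2)$, the two terms with the factor $\tau^2-c\tau$ disappear
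because $\lambda_2=c\lambda_1$. What is left is
\begin{align*}
t^1:\quad&c(b+\zeta)(c^2-\xi b)Q=-c\,\xi HQ,\\
t^2:\quad&-\xi HQ+(b+\zeta)(\xi b-c^2)Q=0,\\
t^3:\quad&-c\,ES.
\end{align*}

The polynomial $C_3$ does not contain $\beta$, so its term with the factor
$\tau-c$ disappears by (\ref{free}). What is left is
\begin{align*}
t^1:\quad&(\xi b-c^2)HQ=(b-\zeta)\,\xi HQ,\\
t^3:\quad&(1+c\xi bH)EH=(b-\zeta)\,ES.
\end{align*}
These are the required values.
\end{proof}

\begin{theorem}\label{main}
For every field $\KK$ and every $c\in\KK$, the system (\ref{system}) carries
$A\times R$.
\end{theorem}
\begin{proof}
Since $f_1=1$ in $R$, by Lemma \ref{product} it is enough to show that $f$
carries $R$. Let $s$ be the automorphism of $R$ exchanging $\xi$ and $\zeta$,
and set $\mu=s\circ\lambda\circ\iota:\KK[x]\to R$. Lemma \ref{lambda} and
(\ref{mirror}) show that (\ref{eigen}) holds for both $\lambda$ and $\mu$, with
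$P=(\xi,c,\zeta)$.

It remains to compute $(\mu\otimes\lambda)(\Theta_0)=\mu(v)$. Write
$\xi',\zeta'$ for the generators of the copy of $R$ in which $\mu$ takes its
values. For $F\in\KK[a,b]$ we have $\mu(tF)=c\varepsilon'(F)+\sigma'(F)$ and
$\mu(t^3F)=-\rho'(F)$, where $\varepsilon'$ is evaluation at
$(a,b)=(\xi',\zeta')$,
$$\sigma'(b^ia^j)=(\zeta')^{i-3}(\xi')^{j-1}\quad(i\geq3,\ j\geq1),\qquad
\rho'(b^ia^2)=(\zeta')^i,$$
and $\sigma',\rho'$ vanish on the other monomials. Put
$H'=\varepsilon'(H)=\xi^2-(\xi')^2$. Then
\begin{gather*}
\varepsilon'(Q)=\xi\zeta'(\xi+\xi'),\qquad\sigma'(HQ)=\xi+\xi',\\
\rho'(ES)=\zeta'(\zeta+\zeta')(1+c\xi\zeta'H').
\end{gather*}
Consequently
$$\mu(v)=-(1+c\xi\zeta'H')\,\delta,\qquad\text{where}\quad
\delta=\xi(\xi+\xi')-\zeta'(\zeta+\zeta').$$
Now
$$(\xi-\xi')\,\delta=\xi\big((\zeta')^2-\zeta^2\big)
-(\xi\zeta'-c^2)(\zeta+\zeta')=(\zeta+\zeta')(c^2-\xi\zeta)=0.$$
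So $H'\delta=0$, and
$$-\mu(v)=\delta=\xi^2+\xi\xi'-\zeta\zeta'+(\xi')^2.$$
In the basis $1,\xi,\zeta,\xi^2$, the matrix of this tensor is a signed
permutation matrix. Hence it is nondegenerate.
\end{proof}

By Lemma \ref{split}, the output of every reduction for (\ref{system}) has a
direct summand of size $4$ on which $f_1(X_1,X_2,X_3)$ is the identity.

\subsection{More Variables and Higher Degrees}
For a polynomial $F$, let $F^{[N]}$ be the result of replacing each variable by
its $N$-th power. For an ideal $J$, let $J^{[N]}$ be generated by the $F^{[N]}$
with $F\in J$.

\begin{lemma}\label{extend}
Suppose that $f=(f_1,\ldots,f_n)$ carries $T=\KK[x]/J$.
\begin{enumerate}
\item The system $(f,\,x_{n+1}-1)$ carries $\KK[x,x_{n+1}]/(J,\,x_{n+1}-1)$.
\item For every $N\geq1$, the system $f^{[N]}$ carries $\KK[x]/J^{[N]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, expansion along the last column shows that
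$\Theta_0,\ldots,\Theta_n$ do not change. Subtracting the last row from the
first gives $\Theta_{n+1}=\Theta_0$. So any extensions of $\lambda$ and $\mu$
will do.

In the second case, let $z_i$ be the class of $x_i$ in $\KK[x]/J^{[N]}$. This
algebra is $T[z]/(z_1^N-P_1,\ldots,z_n^N-P_n)$, which is free over $T$ with
basis $z^r$, $0\leq r_j<N$. For these exponents $r$, define
$$\widetilde\lambda(y^rF^{[N]})=z^r\lambda(F),\qquad
\widetilde\mu(x^rF^{[N]})=z^r\mu(F).$$
Set $e_j(x,y)=(x_j^N-y_j^N)/(x_j-y_j)$. As
$\partial_j(F^{[N]})=e_j\,(\partial_jF)^{[N]}$, the Bezoutians of $f^{[N]}$
satisfy
$$\widetilde\Theta_0=\Big(\prod_je_j\Big)\Theta_0^{[N]},\qquad
\widetilde\Theta_i-x_i\widetilde\Theta_0
=\Big(\prod_{j\neq i}e_j\Big)(\Theta_i-x_i\Theta_0)^{[N]}.$$
Each $e_j$ has degree less than $N$ in $y_j$, and so
\begin{align*}
\widetilde\lambda(\widetilde\Theta_i-x_i\widetilde\Theta_0)
&=\Big(\prod_{j\neq i}e_j(x,z)\Big)(z_i^N-x_i^N)\,\lambda(\Theta_0)^{[N]}\\
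&=(z_i-x_i)\,\widetilde\lambda(\widetilde\Theta_0).
\end{align*}
This is (\ref{eigen}) for $\widetilde\lambda$. For $\widetilde\mu$, argue in
the same way with $\widetilde\Theta_i-y_i\widetilde\Theta_0$. Finally, with
$r^*=(N-1,\ldots,N-1)-r$,
$$(\widetilde\mu\otimes\widetilde\lambda)(\widetilde\Theta_0)
=\sum_r(z^r\otimes z^{r^*})\,(\mu\otimes\lambda)(\Theta_0).$$
Its matrix is block antidiagonal with invertible blocks.
\end{proof}

\begin{corollary}[Failure of Cardinal's conjecture]\label{failure}
Let $\KK$ be any field, $n\geq3$ and $N\geq1$. There is a square system in $n$
variables, of degree at most $6N$ and with $\dim A=4N^n$, for which the output
of every reduction has size at least $8N^n$.

If the characteristic does not divide $6N$, all the roots of this system are
simple, and the output has at least $4N^n$ distinct joint eigenvalues in
$\overline\KK^{\,n}$ which are not roots.
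\end{corollary}
\begin{proof}
Take (\ref{intro}), append $x_4-1,\ldots,x_n-1$, and replace each variable by
its $N$-th power. Theorem \ref{main} and Lemmas \ref{extend} and \ref{split}
give the first assertion. For the second, note that $\xi^4+\xi^2+1$ and
$\xi^4+1$ are coprime, and separable in characteristic other than $2$ and $3$.
The corresponding eight points have nonzero coordinates, so each has $N^n$
simple preimages under the substitution.
\end{proof}

Thus, for fixed $n$, the number of spurious roots can be of the order of the
B\'ezout bound. They also survive when one takes minors instead of reducing.

\begin{corollary}
For the system (\ref{intro}), all the nonzero minors of largest order of
$u_0B_0+\cdots+u_3B_3$ are divisible by
$$\prod_{\xi^4+1=0}(u_0+u_1\xi+u_2+u_3\xi^{-1}),$$
the roots $\xi$ being counted with multiplicity.
\end{corollary}
\begin{proof}
This product is the determinant of the block $\MM(R)$. In bases adapted to the
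splitting, a nonzero minor of largest order must contain the whole block. By
the Cauchy--Binet formula, the minors in any other bases are linear
combinations of these.
\end{proof}

\section{The Validity of the Reduction when there are Finitely Many Zeros at
Infinity}\label{validity}
Return to an arbitrary square system. Let $m_1,\ldots,m_n$ be positive integers
with $\deg_{x_i}f_j\leq m_i$ for all $i,j$. Write $x_i=w_i/z_i$, and let $F_j$
be the homogenization of $f_j$ in multidegree $m=(m_1,\ldots,m_n)$. Denote by
$Z\subset(\PP^1)^n$ the scheme defined by $F_1,\ldots,F_n$. The homogenizations
of $1$ and $x_i$ are
$$G_0=z_1^{m_1}\cdots z_n^{m_n},\qquad G_i=G_0\,w_i/z_i.$$
The twists in the next proof are those of the Cayley--Dixon formula for the
multihomogeneous resultant (cf.\ \cite{Dix,WZ}).

\begin{proposition}\label{koszul}
Suppose that $\KK$ is algebraically closed and $Z$ is finite, with coordinate
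ring $\Gamma$. Then the Bezout pencil is isomorphic to the pencil
$\Gamma\to\Gamma$ of multiplication by $G_0,\ldots,G_n$, for a suitable
trivialization of $\OO(m)$ on $Z$.
\end{proposition}
\begin{proof}
Column operations give
$$\Theta(g)=\frac{\det\big(g(p_l),f_1(p_l),\ldots,f_n(p_l)\big)_{0\leq l\leq n}}
{(y_1-x_1)\cdots(y_n-x_n)}.$$
The homogeneous version of this expression is defined for all forms of
multidegree $m$, and it commutes with the action of $SL_2^n$. The variable
$x_i$ occurs in $i$ of the points $p_l$, and $y_i$ in the other $n+1-i$. So we
may take
\begin{align*}
V&=H^0\big(\OO(m_1-1,\,2m_2-1,\ldots,nm_n-1)\big),\\
V'&=H^0\big(\OO(nm_1-1,\,(n-1)m_2-1,\ldots,m_n-1)\big).
\end{align*}
As $Z$ is finite, the Koszul complex of $F_1,\ldots,F_n$ resolves $\OO_Z$.
Twist it by the line bundle defining $V$. For $1\leq k\leq n$, its $k$-th term
is a sum of line bundles of degree $-1$ on the $k$-th factor, so it has no
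cohomology. Hence restriction to $Z$ is an isomorphism $V\simeq\Gamma$. The
same holds for $V'$, using the factor $n+1-k$.

Choose coordinates on each $\PP^1$ such that $Z$ lies in the new affine chart.
The quotient algebra of the system in this chart is $\Gamma$. By the theorem of
Scheja and Storch, the Bezoutian of the new constant function $1$ is
nondegenerate in $\Gamma\otimes\Gamma\simeq V\otimes V'$, so it defines an
isomorphism $W\to\Gamma$. By (\ref{cong}) in the new chart, $B_i$ is this
isomorphism followed by multiplication by $G_i$.
\end{proof}

\begin{theorem}\label{positive}
Suppose that $Z$ is finite. Apply {\rm (R)} and {\rm (D)} to the Bezout pencil,
in any order, until they have no further effect. Then the resulting pencil is
isomorphic to $\MM(A)$.
\end{theorem}
\begin{proof}
Let $K$ be the smallest subspace of $V$ such that
\begin{equation}\label{closed}
B_i(B_0^{-1}K)\subset K\quad\text{for all }i,
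\end{equation}
where $B_0^{-1}K$ is the inverse image. By induction, the relations used by (R)
span a subspace of $K$. When the process stops this subspace satisfies
(\ref{closed}), so it equals $K$. The source of the final pencil is then
$W/B_0^{-1}K$. This pencil has no zero rows, and it has $\MM(A)$ as a direct
summand by Lemma \ref{split}. Hence it is enough to prove
$$\dim W/B_0^{-1}K\leq\dim A.$$

The space $K$ is reached by iterating $K'\mapsto K'+\sum_iB_i(B_0^{-1}K')$ from
$K'=0$, so its formation commutes with extension of scalars. We may therefore
use Proposition \ref{koszul}. The ring $\Gamma$ is the product of $A$ and the
local rings $\Gamma_p$ of the points $p\in Z$ at infinity. At such a point some
$z_i$ vanishes, and $G_0=\nu G_i$, where $\nu=z_i/w_i$ is nilpotent in
$\Gamma_p$. If $\nu^{k+1}\Gamma_p\subset B_0^{-1}K$, then by (\ref{closed})
$$B_0(\nu^k\Gamma_p)=B_i(\nu^{k+1}\Gamma_p)\subset K.$$
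Descending induction on $k$ gives $\Gamma_p\subset B_0^{-1}K$, and the
inequality follows.
\end{proof}

\begin{corollary}[Cardinal's conjecture for $n\leq2$]
If $n\leq2$ and $\dim A<\infty$, then {\rm (R)} and {\rm (D)}, applied in any
order, lead to the multiplication matrices of $A$.
\end{corollary}
\begin{proof}
If some variable does not occur in $f$, then $A=0$ and $\Theta_0=0$, and the
process ends with matrices of size zero. Otherwise take
$m_i=\max_j\deg_{x_i}f_j$. For $n=1$ the scheme $Z$ is finite. For $n=2$, a
curve in $Z$ would give a common irreducible factor of $F_1$ and $F_2$. This
factor cannot be $z_i$, by the choice of $m_i$, and it cannot define an affine
curve, because $\dim A<\infty$. So Theorem \ref{positive} applies.
\end{proof}

\begin{remark}
For (\ref{system}) one has $m=(3,2,3)$, and $Z$ contains the curve
$\{h=0,\ x_2=\infty\}$. In three variables a common curve at infinity need not
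come from a common factor, which is why the last proof does not extend.
\end{remark}

\section{Correcting the Output}
Mourrain's algorithm \cite{Mou} changes the reduction itself, and Corollary
\ref{failure} shows that some change is needed when $n\geq3$. The splitting in
Lemma \ref{split} allows one to make the correction at the end instead.

\begin{proposition}
Suppose that $\dim A<\infty$, and let $X_1,\ldots,X_n\in\operatorname{End}(V)$
be the output of any reduction. Let $U$ be the smallest subspace of $V$ which
is stable under the $X_i$ and contains the images of all the maps
$X_iX_j-X_jX_i$ and $f_j(X)$, the factors of each monomial being taken in any
order. Then $x_i\mapsto X_i$ defines an isomorphism from $A$ onto the
subalgebra of $\operatorname{End}(V/U)$ generated by the $X_i$.
\end{proposition}
\begin{proof}
On $V/U$ the $X_i$ commute and satisfy the equations $f_j$, so there is a
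homomorphism from $A$ onto this subalgebra. By Lemma \ref{split},
$V=A\oplus V_1$, where both summands are stable and $X_i$ acts on $A$ as
multiplication by $x_i$. Hence $U\subset V_1$, and $V/U=A\oplus V_1/U$ is a
faithful $A$-module.
\end{proof}

In particular, the joint eigenvalues on $V/U$ are exactly the roots of the
system. A basis of $A$, and its multiplication matrices, are obtained from a
maximal linearly independent set of monomials in the maps induced on $V/U$.

\begin{thebibliography}{99}
\bibitem{BCRS} E. Becker, J.-P. Cardinal, M.-F. Roy and Z. Szafraniec,
Multivariate Bezoutians, Kronecker symbol and Eisenbud--Levine formula, in {\it
Algorithms in Algebraic Geometry and Applications}, Progr. Math. 143,
Birkh\"auser, 1996, 79--104.

\bibitem{Car93} J.-P. Cardinal, {\it Dualit\'e et algorithmes it\'eratifs pour
la r\'esolution de syst\`emes polynomiaux}, Ph.D. thesis, Universit\'e de
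Rennes I, 1993.

\bibitem{Car16} J.-P. Cardinal, R\'esolution des syst\`emes polynomiaux: un
solveur bas\'e sur les matrices de Bezout, arXiv:1609.09792.

\bibitem{Car18} J.-P. Cardinal, Solving square polynomial systems: a practical
method using Bezout matrices, arXiv:1807.11088.

\bibitem{CM} J.-P. Cardinal and B. Mourrain, Algebraic approach of residues and
applications, in {\it The Mathematics of Numerical Analysis}, Lectures in Appl.
Math. 32, Amer. Math. Soc., 1996, 189--210.

\bibitem{Dix} A. L. Dixon, The eliminant of three quantics in two independent
variables, {\it Proc. London Math. Soc.} (2) 6 (1908), 468--478.

\bibitem{KSY} D. Kapur, T. Saxena and L. Yang, Algebraic and geometric
reasoning using Dixon resultants, {\it Proc. ISSAC '94}, ACM, 1994, 99--107.

\bibitem{KP} T. Ko\v{s}ir and B. Plestenjak, On the singular two-parameter
eigenvalue problem II, arXiv:2110.08836.

\bibitem{Mou} B. Mourrain, Bezoutian and quotient ring structure, {\it J.
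Symbolic Comput.} 39 (2005), 397--415.

\bibitem{MP} A. Muhi\v{c} and B. Plestenjak, On the singular two-parameter
eigenvalue problem, {\it Electron. J. Linear Algebra} 18 (2009), 420--437.

\bibitem{SS} G. Scheja and U. Storch, \"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten, {\it J. Reine Angew. Math.} 278/279 (1975), 174--190.

\bibitem{WZ} J. Weyman and A. Zelevinsky, Determinantal formulas for
multigraded resultants, {\it J. Algebraic Geom.} 3 (1994), 569--597.
\end{thebibliography}

\end{document}
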